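\documentclass[reqno]{amsproc}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{opq*}{Problem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand*{\D}{\,\mathrm{d}}
\newcommand*{\I}{\mathrm{i}}
\newcommand*{\bbb}{\mathbb{B}}
\newcommand*{\cbb}{\mathbb{C}}
\newcommand*{\dbb}{\mathbb{D}}
\newcommand*{\nbb}{\mathbb{N}}
\newcommand*{\rbb}{\mathbb{R}}
\newcommand*{\zbb}{\mathbb{Z}}
\newcommand*{\hh}{\mathcal{H}}
\newcommand*{\dd}{\mathcal{D}}
\newcommand*{\ff}{\mathscr{F}}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\tb}{\boldsymbol{T}}
\newcommand*{\sbold}{\boldsymbol{S}}
\newcommand*{\mb}{\boldsymbol{M}}
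\newcommand*{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Polynomial tests for joint subnormality]
{The optimal degree of polynomial tests for joint subnormality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47B20, 47A13; Secondary 44A60, 47B37,
32A36, 32U05}
\keywords{Lifting problem for commuting subnormal operators,
signed elementary distribution, multivariable weighted shift,
Newton polytope, plurisubharmonic weight}

\begin{abstract}
We find the least degree of the polynomials needed to detect joint
subnormality. A commuting $n$-tuple $(T_1,\ldots,T_n)$ is subnormal
as soon as the operator $(T_1-a_1)\cdots(T_n-a_n)$ is subnormal for
every $a\in\cbb^n$. On the other hand, an explicit $n$-variable
weighted shift has no normal extension, although every polynomial of
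degree less than $n$ in it is subnormal. The optimal degree is
therefore $n$. For pairs, this lowers the bound five in Franks's
theorem to two. More generally, a translation invariant space of
polynomials spanned by monomials detects subnormality if and only if
the closed convex hull of its exponents contains $(1,\ldots,1)$. The
proofs rest on signed elementary distributions of commuting tuples
and on a dilation inequality in the Bergman space of the ball.
\end{abstract}
\maketitle

\section{Introduction}
Commuting subnormal operators need not have commuting normal
extensions, as Abrahamse \cite{Ab78} and Lubin \cite{Lu77} discovered
in the 1970s. The lifting problem for commuting subnormal operators
asks when such extensions exist. It has been studied by means of
positivity conditions of Halmos-Bram type \cite{It58}, joint
hyponormality and its higher order versions \cite{CY06,CLY05}, powers
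of the given operators \cite{CLY07}, and moment properties of orbit
norms \cite{ASS26}.

If a commuting tuple $\tb=(T_1,\ldots,T_n)$ has a normal extension,
then $p(\tb)$ is a subnormal operator for every polynomial $p$. For a
converse, it is not enough to add to the coordinates all monomials
\cite{Lu78}, or the sum of the coordinates \cite{LLY17}; the latter
result answered a question of Lubin. Linear polynomials do not suffice
either: the Drury-Arveson $2$-shift is invariant under unitary changes
of coordinates and has subnormal components, but it is not subnormal
(cf.\ \cite{Ar98}). In 1994 Franks \cite{Fr94} proved that a commuting
pair $\tb$ is subnormal if $p(\tb)$ is subnormal for all polynomials
$p$ of degree at most five. (We quote his theorem in the form recorded
in \cite{CLY07,LLY17}; it is not used below.) This leaves the
following question.

\begin{opq*}
What is the least $d$ such that a commuting $n$-tuple $\tb$ is
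subnormal whenever $p(\tb)$ is subnormal for all polynomials $p$ of
degree at most $d$?
\end{opq*}

For pairs, the facts above place the answer between two and five, and
we know of no improvement of either bound. We prove that the answer is
$n$ for every $n$ (Theorem~\ref{degree}).

The plan of the proof comes from the work of Chavan, Jab{\l}o\'nski,
Jung and Stochel on $B$-operators \cite[Theorems~2.1
and~2.2]{CJJS26}. They represent squared orbit norms by a compactly
supported \emph{signed} measure before subnormality is known. Such a
measure is unique, so subnormality becomes a question about its sign.
We carry these two steps over to several variables, with distributions
in place of measures. If all linear combinations of $T_1,\ldots,T_n$
are subnormal, then each vector $h$ has a unique compactly supported
distribution $u_h$ on $\cbb^n$ such that
\begin{align*}
\is{\tb^\alpha h}{\tb^\beta h}=u_h(z^\alpha\bar z^\beta),
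\qquad \alpha,\beta\in\zbb_+^n,
\end{align*}
and $p(\tb)$ is subnormal exactly when the images of all the $u_h$
under $p$ are positive (Theorem~\ref{exist}).

It remains to decide whether positivity of these images forces
positivity of $u_h$. In degree $n$ it does. The integral of
$(1+|z_1\cdots z_n|^2)^{-1}$ over a ball grows more slowly than any
positive power of the radius, and dilates of functions of this kind
detect the sign of $u_h$ near a prescribed point
(Theorem~\ref{form}). In lower degree it does not. The weighted shift
determined by
\begin{align*}
\|z^\alpha\|^2=(|\alpha|+n-1)\,\frac{n!\,\alpha!}{(n+|\alpha|)!},
\qquad \alpha\in\zbb_+^n,
\end{align*}
is represented by a measure which is positive on the unit sphere and
negative inside the ball, and no polynomial of degree less than $n$
reveals the negative part (Theorem~\ref{model}). Here we use
Berndtsson's theorem on the curvature of bundles of Bergman spaces
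\cite{Be09}, through the convexity argument introduced by Berndtsson
and Lempert \cite{BL16}.

Both arguments adapt to polynomials with prescribed exponents, and
they lead to the same threshold, namely
\begin{align*}
(1,\ldots,1)\in\overline{\conv}\,A,
\end{align*}
where $A$ is the set of admissible exponents (Theorem~\ref{newton}).
A condition of this shape is familiar from the theory of log canonical
thresholds of monomial ideals \cite{How01}, though we need no result
from that theory.

The following notation is in force throughout. Hilbert spaces are
complex, operators are bounded and linear, and $n\Ge2$ is a fixed
integer. The symbols $\nbb$, $\zbb_+$ and $\rbb_+$ stand for the
positive integers, the nonnegative integers and the nonnegative reals.
We use multi-index notation and write $\one=(1,\ldots,1)$,
$x\cdot y=\sum_i x_iy_i$, $\xi\cdot\tb=\sum_i\xi_iT_i$ and
$\tb-a=(T_1-a_1I,\ldots,T_n-a_nI)$. The convex hull of
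$A\subseteq\rbb^n$ is $\conv A$, and its closure is
$\overline{\conv}\,A$.

A commuting tuple on $\hh$ is \emph{subnormal} if its components
extend to commuting normal operators on a Hilbert space containing
$\hh$. Unless we say otherwise, a polynomial is an element of
$\cbb[z]=\cbb[z_1,\ldots,z_n]$. A \emph{polynomial map} is a tuple
$P=(p_1,\ldots,p_k)$ of polynomials, and
$P(\tb):=(p_1(\tb),\ldots,p_k(\tb))$. If $\tb$ is subnormal, then so
is $P(\tb)$.

\begin{dfn}
A family $\ff$ of polynomial maps is a subnormality test if every
commuting $n$-tuple $\tb$ such that $P(\tb)$ is subnormal for all
$P\in\ff$ is itself subnormal.
\end{dfn}

\section{Main results}
Let $\sbold$ be a commuting $k$-tuple on $\hh$ and let $h\in\hh$.
Adapting the terminology of \cite{CJJS26}, we call a compactly
supported distribution $u_h$ on $\cbb^k$ the \emph{signed elementary
distribution} of $\sbold$ at $h$ if
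\begin{align}\label{sed}
\is{\sbold^\alpha h}{\sbold^\beta h}=u_h(z^\alpha\bar z^\beta),
\qquad \alpha,\beta\in\zbb_+^k.
\end{align}
Polynomials in $z$ and $\bar z$ are dense in $C^\infty(\cbb^k)$, so
\eqref{sed} determines $u_h$. The complex conjugate of $u_h$ also
satisfies \eqref{sed}, so $u_h$ is real. Our first theorem provides
these distributions and relates them to polynomial tests.

\begin{thm}\label{exist}
Let $\tb$ be a commuting $n$-tuple on $\hh$ such that $\xi\cdot\tb$ is
subnormal for every $\xi\in\cbb^n$. Then $\tb$ has a signed elementary
distribution $u_h$ at every $h\in\hh$. Moreover, for a polynomial map
$P\colon\cbb^n\to\cbb^k$, the following conditions are
equivalent\textup{:}
\begin{enumerate}
\item[(i)] $P(\tb)$ is subnormal,
\item[(ii)] $u_h(\psi\circ P)\Ge0$ for all $h\in\hh$ and all
nonnegative $\psi\in C^\infty(\cbb^k)$.
\end{enumerate}
\end{thm}

The translates of a single polynomial of degree $n$ already form a
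subnormality test.

\begin{thm}\label{form}
Let $p$ be either $z_1\cdots z_n$ or a homogeneous polynomial of
degree at least $n$ whose gradient vanishes only at the origin. For a
commuting $n$-tuple $\tb$, the following conditions are
equivalent\textup{:}
\begin{enumerate}
\item[(i)] $\tb$ is subnormal,
\item[(ii)] $p(\tb-a)$ is subnormal for every $a\in\cbb^n$.
\end{enumerate}
In particular, a commuting pair $(T_1,T_2)$ is subnormal if and only
if the operator $T_1T_2+aT_1+bT_2$ is subnormal for all $a,b\in\cbb$.
\end{thm}

The opposite bound comes from a family of weighted shifts. Let $\bbb$
be the open unit ball of $\cbb^n$, let $v$ be normalized volume
measure on $\bbb$, and let $\sigma$ be normalized surface measure on
$\partial\bbb$. Given $w\in\rbb_+^n$ and $s>0$, let $\hh_{w,s}$ be the
completion of $\cbb[z]$ for the inner product in which the monomials
are orthogonal and
\begin{align}\label{norm}
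\|z^\alpha\|^2=(s+w\cdot\alpha)\,\frac{n!\,\alpha!}{(n+|\alpha|)!},
\qquad\alpha\in\zbb_+^n.
\end{align}
Since $\|z_iz^\alpha\|^2\Le(1+w_i/s)\|z^\alpha\|^2$, multiplication by
the coordinates defines a commuting $n$-tuple $\mb_{w,s}$ on
$\hh_{w,s}$. The \emph{weighted degree} $\deg_wp$ is the largest value
of $w\cdot\alpha$ over the monomials $z^\alpha$ that occur in $p$,
with $\deg_w0:=0$.

\begin{thm}\label{model}
Let $w\in\rbb_+^n$ and $s>0$. Then the following statements
hold\textup{:}
\begin{enumerate}
\item[(i)] the signed elementary distribution of $\mb_{w,s}$ at
$f\in\cbb[z]$ is $|f|^2\rho_{w,s}$, where
\begin{align}\label{rho}
\rho_{w,s}=n\Big(\sum_{i=1}^nw_i|z_i|^2\Big)\sigma
-(w\cdot\one-s)\,v,
\end{align}
\item[(ii)] $P(\mb_{w,s})$ is subnormal for every polynomial map
$P=(p_1,\ldots,p_k)$ such that $\sum_{j=1}^k\deg_wp_j\Le s$,
\item[(iii)] $\mb_{w,s}$ is subnormal if and only if
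$s\Ge w\cdot\one$.
\end{enumerate}
\end{thm}

Theorem~\ref{form} for $p=z_1\cdots z_n$ and Theorem~\ref{model} for
$w=\one$ and $s=n-1$ together solve the problem stated in the
introduction.

\begin{thm}\label{degree}
The polynomials in $n$ variables of degree at most $d$ form a
subnormality test if and only if $d\Ge n$.
\end{thm}

The failure in degree $n-1$ cannot be repaired by finitely many
further polynomials, whatever their degrees. For instance, a commuting
pair need not be subnormal even if its product and all its linear
combinations are.

\begin{pro}\label{finite}
If $\ff$ is a finite set of polynomials, then the family
$\ff\cup\{p\in\cbb[z]\colon\deg p<n\}$ is not a subnormality test.
\end{pro}

Theorem~\ref{degree} is a special case of a geometric criterion. A
nonempty set $A\subseteq\zbb_+^n$ is a \emph{lower set} if, together
with any $\alpha$, it contains every $\beta\in\zbb_+^n$ such that
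$\beta_i\Le\alpha_i$ for all $i$. Write $\cbb[z]_A$ for the linear
span of $\{z^\alpha\colon\alpha\in A\}$. As $A$ runs over the lower
sets, $\cbb[z]_A$ runs over the nonzero translation invariant spaces
spanned by monomials.

\begin{thm}\label{newton}
Let $A_1,\ldots,A_k\subseteq\zbb_+^n$ be lower sets, finite or
infinite. Then the following conditions are equivalent\textup{:}
\begin{enumerate}
\item[(i)] $\cbb[z]_{A_1}\times\cdots\times\cbb[z]_{A_k}$ is a
subnormality test,
\item[(ii)] $\one\in\overline{\conv}\,(A_1+\cdots+A_k)$.
\end{enumerate}
\end{thm}

Section~\ref{Sec.5} contains the proofs of Theorems~\ref{exist}
and~\ref{form}. Theorem~\ref{model} and Proposition~\ref{finite} are
proved in Section~\ref{Sec.6}, and Theorem~\ref{newton} in
Section~\ref{Sec.7}.

\section{Function-theoretic preliminaries}
We write $V$ for Lebesgue measure and $\dbb$ for the open unit disc. A
distribution which is nonnegative on nonnegative test functions is a
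positive measure (see \cite[Theorem~2.1.7]{Hor90}). Our first lemma
recognizes positivity from the translates and dilates of functions
whose mass grows slowly.

\begin{lem}\label{local}
Let $u$ be a real compactly supported distribution on $\cbb^n$.
Suppose that for every $\kappa>0$ there is a smooth function
$W\colon\cbb^n\to(0,\infty)$ such that
\begin{enumerate}
\item[(a)] $\int_{|z|<R}W\D V=O(R^\kappa)$ as $R\to\infty$,
\item[(b)] $u(W_{t,a})\Ge0$ for all $t>0$ and $a\in\cbb^n$, where
$W_{t,a}(z):=W(t(z-a))$.
\end{enumerate}
Then $u$ is a positive measure.
\end{lem}

\begin{proof}
Take a nonnegative $\eta\in C_c^\infty(\cbb^n)$ and set $g=u*\eta$.
This is a real, smooth, compactly supported function. It suffices to
show that $g\Ge0$, since we may then let $\eta$ run through an
approximate identity.

Suppose that $g(a)<0$. Choose $c>0$ and $0<r<R$ so that $g(z)\Le-c$
for $|z-a|<r$ and $g(z)=0$ for $|z-a|\Ge R$. Set $C=\max|g|$. Now
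choose $\kappa>0$ with
\begin{align}\label{kappa}
(R/r)^\kappa<1+c/C.
\end{align}
Let $W$ correspond to $\kappa$, and set $m(x)=\int_{|z|<x}W\D V$ for
$x>0$. By (b),
\begin{align*}
\int g\,W_{t,a}\D V=\int\eta(b)\,u(W_{t,a-b})\D V(b)\Ge0,\qquad t>0.
\end{align*}
On the other hand,
\begin{align*}
t^{2n}\int g\,W_{t,a}\D V\Le-c\,m(tr)+C\big(m(tR)-m(tr)\big).
\end{align*}
Hence $m(tR)\Ge(1+c/C)\,m(tr)$ for all $t>0$. By iteration,
\begin{align*}
m\big((R/r)^j\big)\Ge(1+c/C)^j\,m(1),\qquad j\in\nbb.
\end{align*}
Since $m(1)>0$, this contradicts (a) and \eqref{kappa}.
\end{proof}

Let $L^2_a$ be the Bergman space of holomorphic functions in $L^2(v)$.
The monomials form an orthogonal basis of $L^2_a$, and (see
\cite[Proposition~1.4.9]{Ru80})
\begin{align}\label{berg}
\int_{\bbb}|z^\alpha|^2\D v=\frac{n!\,\alpha!}{(n+|\alpha|)!},
\qquad\alpha\in\zbb_+^n.
\end{align}
We need the following case of Berndtsson's theorem, in the dual form
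given directly after \cite[Theorem~1.1]{Be09}.

\begin{thm}[\cite{Be09}]\label{bo}
Let $\varPhi$ be a smooth plurisubharmonic function on
$\cbb\times\cbb^n$. For $\tau\in\cbb$, define an equivalent norm on
$L^2_a$ by
\begin{align*}
\|g\|_\tau^2=\int_{\bbb}|g(z)|^2e^{-\varPhi(\tau,z)}\D v(z),
\end{align*}
and let $\|\cdot\|_\tau^*$ be the dual norm. If $\tau\mapsto\ell_\tau$
is a nowhere vanishing holomorphic map from $\cbb$ into $(L^2_a)^*$,
then $\tau\mapsto\log\|\ell_\tau\|_\tau^*$ is subharmonic.
\end{thm}

For a fixed $w\in\rbb_+^n$, put
\begin{align*}
D_\tau z=(e^{w_1\tau}z_1,\ldots,e^{w_n\tau}z_n),
\qquad\tau\in\cbb,\ z\in\cbb^n.
\end{align*}
All our counterexamples depend on the next inequality. Its proof
follows the method of \cite[Section~3]{BL16}.

\begin{lem}\label{dilate}
Let $w\in\rbb_+^n$, $s>0$, and let $P=(p_1,\ldots,p_k)$ be a
polynomial map with $\sum_j\deg_wp_j\Le s$. Let
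$H=|f|^2(\psi\circ P)$, where $f\in\cbb[z]$ and $\psi$ is a
nonnegative continuous function on $\cbb^k$. Then
\begin{align}\label{dil}
\int_{\bbb}H\D v\Le e^{2sr}\int_{\bbb}H\circ D_r\D v,\qquad r\Ge0.
\end{align}
\end{lem}

\begin{proof}
For $\varepsilon\in(0,1)$ and $\zeta\in\cbb^k$, set
$K_\varepsilon(\zeta)=\prod_{j=1}^k(\varepsilon+|\zeta_j|^2)^{-1}$. We
first treat the case $\psi(\zeta)=K_\varepsilon(\zeta-c)$, where
$c\in\cbb^k$. Define
\begin{align*}
\varPhi(\tau,z)=2s\re\tau+\sum_{j=1}^k
\log\big(\varepsilon+|p_j(D_{-\tau}z)-c_j|^2\big).
\end{align*}
This function is smooth and plurisubharmonic on $\cbb\times\cbb^n$,
because $p_j(D_{-\tau}z)$ is holomorphic in $(\tau,z)$. There is a
constant $C$ such that
\begin{align*}
\varepsilon+|p_j(D_{-t}z)-c_j|^2\Le Ce^{-2t\deg_wp_j},
\qquad t\Le0,\ z\in\bbb,\ 1\Le j\Le k.
\end{align*}
The assumption on the degrees therefore gives
\begin{align}\label{above}
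\varPhi(t,z)\Le k\log C,\qquad t\Le0,\ z\in\bbb.
\end{align}

Let $\{b_\alpha\}_{\alpha\in\zbb_+^n}$ be a nonzero finitely supported
family of complex numbers. Writing $\hat g(\alpha)$ for the Taylor
coefficients of $g\in L^2_a$, put
\begin{align*}
\ell_\tau(g)=\sum_\alpha b_\alpha e^{(w\cdot\alpha)\tau}\hat g(\alpha),
\qquad\lambda(\tau)=\|\ell_\tau\|_\tau^*,\qquad\tau\in\cbb.
\end{align*}
By Theorem~\ref{bo}, $\log\lambda$ is subharmonic on $\cbb$. For real
$y$, the map $D_{\I y}$ is unitary and
$\varPhi(\tau+\I y,D_{\I y}z)=\varPhi(\tau,z)$. Thus
\begin{align*}
\|g\|_{\tau+\I y}=\|g\circ D_{\I y}\|_\tau,\qquad
\ell_{\tau+\I y}(g)=\ell_\tau(g\circ D_{\I y}),\qquad g\in L^2_a.
\end{align*}
It follows that $\lambda(\tau)$ depends only on $\re\tau$, so
$\log\lambda$ is convex on $\rbb$. The functionals $\ell_t$, $t\Le0$,
form a bounded subset of $(L^2_a)^*$. Together with \eqref{above},
this shows that $\lambda$ is bounded on $(-\infty,0]$. A convex
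function on $\rbb$ which is bounded above on $(-\infty,0]$ is
nondecreasing. Hence, for $r\Ge0$,
\begin{align*}
|\ell_0(f)|=|\ell_{-r}(f\circ D_r)|
\Le\lambda(-r)\|f\circ D_r\|_{-r}
\Le\|\ell_0\|_0^*\,\|f\circ D_r\|_{-r}.
\end{align*}
As $\{b_\alpha\}$ varies, the functionals $\ell_0$ form a dense subset
of $(L^2_a)^*$. Therefore $\|f\|_0^2\Le\|f\circ D_r\|_{-r}^2$, which
is \eqref{dil} for our special $\psi$.

Now let $\psi$ be arbitrary and fix $r\Ge0$. Only the values of $\psi$
on a bounded set enter \eqref{dil}, so we may assume that $\psi$ has
compact support. Integrating the inequality just proved against
$\psi(c)\D V(c)$, we obtain \eqref{dil} with $\psi$ replaced by
\begin{align*}
\psi_\varepsilon:=\big(\pi\log(1/\varepsilon)\big)^{-k}
\,K_\varepsilon*\psi.
\end{align*}
For each $R>0$,
\begin{align*}
\big(\pi\log(1/\varepsilon)\big)^{-k}\int_{(R\dbb)^k}K_\varepsilon\D V
=\bigg(\frac{\log(1+R^2/\varepsilon)}{\log(1/\varepsilon)}\bigg)^{k}
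\longrightarrow1\quad\text{as }\varepsilon\to0.
\end{align*}
Using this for one large and one small $R$, together with the uniform
continuity of $\psi$, we see that $\psi_\varepsilon\to\psi$ uniformly
on bounded sets. Letting $\varepsilon\to0$ gives \eqref{dil}.
\end{proof}

\section{Operator-theoretic preliminaries}
By the Halmos-Bram criterion (see \cite[Theorem~II.1.9]{Co91}), a norm
limit of subnormal operators is subnormal. We also need the standard
description of subnormality by complex moments (cf.\
\cite{Br55,It58}). We include a proof, since we apply it on a dense
subspace.

\begin{lem}\label{moment}
Let $\sbold$ be a commuting $k$-tuple on $\hh$ and let $\dd$ be a
dense linear subspace of $\hh$. Then $\sbold$ is subnormal if and only
if, for every $h\in\dd$, the signed elementary distribution of
$\sbold$ at $h$ exists and is a positive measure.
\end{lem}

\begin{proof}
Necessity follows from the spectral theorem for a normal extension of
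$\sbold$. Conversely, let $u_h$, $h\in\dd$, be positive measures
satisfying \eqref{sed}. Since
$\int|z_j|^{2m}\D u_h\Le\|S_j\|^{2m}\|h\|^2$ for all $m$, each $u_h$
is supported in
$K=\{z\in\cbb^k\colon|z_j|\Le\|S_j\|\text{ for all }j\}$. For a finite
sum $q=\sum c_{\alpha\beta}z^\alpha\bar z^\beta$, put
$\varLambda(q)=\sum c_{\alpha\beta}\sbold^{*\beta}\sbold^\alpha$. Then
\begin{align}\label{lam}
\is{\varLambda(q)h}{h}=\int_Kq\D u_h,\qquad h\in\dd,
\end{align}
and so $\|\varLambda(q)\|\Le2\max_K|q|$. By the Stone-Weierstrass
theorem, $\varLambda$ induces a bounded unital linear map on $C(K)$.
This map still satisfies \eqref{lam}, and hence it is positive. By
Stinespring's theorem (see \cite[Theorems~3.11 and~4.1]{Pa02}), it is
the compression to $\hh$ of a unital $*$-representation $\pi$ of
$C(K)$ on a larger space. The operators $N_j=\pi(z_j)$ are normal and
commute. For $h\in\hh$, the projection of $N_jh$ onto $\hh$ is $S_jh$,
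while
\begin{align*}
\|N_jh\|^2=\is{\varLambda(|z_j|^2)h}{h}=\|S_jh\|^2.
\end{align*}
Thus $N_jh=S_jh$.
\end{proof}

Uniqueness of signed elementary distributions turns this into a
criterion for polynomial images of a tuple.

\begin{lem}\label{push}
Suppose that a commuting $n$-tuple $\tb$ on $\hh$ has a signed
elementary distribution $u_h$ at every $h$ in a dense linear subspace
$\dd$. Let $P\colon\cbb^n\to\cbb^k$ be a polynomial map. Then $P(\tb)$
is subnormal if and only if $u_h(\psi\circ P)\Ge0$ for all $h\in\dd$
and all nonnegative $\psi\in C^\infty(\cbb^k)$.
\end{lem}

\begin{proof}
The functional $\psi\mapsto u_h(\psi\circ P)$ is a compactly supported
distribution on $\cbb^k$. By \eqref{sed} and linearity,
\begin{align*}
u_h\big(P^\alpha\overline{P^\beta}\big)
=\is{P(\tb)^\alpha h}{P(\tb)^\beta h},\qquad\alpha,\beta\in\zbb_+^k.
\end{align*}
So it is the signed elementary distribution of $P(\tb)$ at $h$, and
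Lemma~\ref{moment} applies.
\end{proof}

\section{\label{Sec.5}Joint subnormality via elementary distributions}
The existence proof combines two classical devices: Cram\'er and
Wold's use of linear images to control a Fourier transform, and the
unitary operators $e^{N-N^*}$ from Rosenblum's proof of the Fuglede
theorem.

\begin{proof}[Proof of Theorem~\ref{exist}]
Fix $h\in\hh$. For $\xi,\eta\in\cbb^n$, set
\begin{align*}
G(\xi,\eta)=\is{e^{\xi\cdot\tb}h}{e^{\bar\eta\cdot\tb}h}
=\sum_{\alpha,\beta\in\zbb_+^n}
\frac{\xi^\alpha\eta^\beta}{\alpha!\,\beta!}
\is{\tb^\alpha h}{\tb^\beta h}.
\end{align*}
If $N$ is a normal extension of $\xi\cdot\tb$, then $e^{N-N^*}$ is
unitary, and so
\begin{align}\label{bdd}
|G(\xi,-\bar\xi)|=|\is{e^Nh}{e^{-N}h}|=|\is{e^{N-N^*}h}{h}|\Le\|h\|^2.
\end{align}
Write $z=x+\I y$ with $x,y\in\rbb^n$. For $a,b\in\cbb^n$, we have
\begin{align*}
-\I(a\cdot x+b\cdot y)=\xi\cdot z+\eta\cdot\bar z,
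\quad\text{where }\xi=\frac{-\I a-b}{2},\ \eta=\frac{-\I a+b}{2}.
\end{align*}
With this invertible substitution, put $F(a,b)=G(\xi,\eta)$. Then $F$
is entire on $\cbb^{2n}$, and $|F(\zeta)|\Le\|h\|^2e^{R|\zeta|}$ for
some constant $R$. If $a$ and $b$ are real, then $\eta=-\bar\xi$.
Hence $|F|\Le\|h\|^2$ on $\rbb^{2n}$ by \eqref{bdd}.

For fixed $\zeta\in\cbb^{2n}$, the entire function
$\tau\mapsto F(\re\zeta+\tau\im\zeta)$ has exponential type at most
$R|\im\zeta|$ and is bounded by $\|h\|^2$ on $\rbb$. The
Phragm\'en-Lindel\"of theorem, applied at $\tau=\I$, gives
\begin{align*}
|F(\zeta)|\Le\|h\|^2e^{R|\im\zeta|},\qquad\zeta\in\cbb^{2n}.
\end{align*}
By the Paley-Wiener-Schwartz theorem \cite[Theorem~7.3.1]{Hor90}, an
entire function with this bound is the Fourier-Laplace transform of a
compactly supported distribution $u_h$ on $\rbb^{2n}=\cbb^n$. In other
words,
\begin{align*}
u_h\big(e^{\xi\cdot z+\eta\cdot\bar z}\big)=G(\xi,\eta),
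\qquad\xi,\eta\in\cbb^n.
\end{align*}
Comparing Taylor coefficients, we see that $u_h$ is the signed
elementary distribution of $\tb$ at $h$. The equivalence of (i) and
(ii) now follows from Lemma~\ref{push}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{form}]
Only (ii)$\Rightarrow$(i) needs a proof. Let $d=\deg p\Ge n$. We use
two properties of $p$:
\begin{enumerate}
\item[(A)] the map $\nabla p\colon\cbb^n\to\cbb^n$ has dense range,
\item[(B)] $|p|^{-2c}$ is locally integrable on
$\cbb^n\setminus\{0\}$ for $0<c<1$.
\end{enumerate}
For $p=z_1\cdots z_n$, we have
$\nabla p(b)=p(b)(b_1^{-1},\ldots,b_n^{-1})$ when $p(b)\neq0$. By
homogeneity, the range of $\nabla p$ thus contains every vector with
nonzero coordinates. This gives (A), and (B) follows from Fubini's
theorem. In the other case, $|\nabla p(b)|$ is at least a positive
constant times $|b|^{d-1}$. Hence $\nabla p$ is a proper holomorphic
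self-map of $\cbb^n$, and so it is surjective (see
\cite[Section~15.1]{Ru80}). Property (B) holds because $p$ can be
taken as one of the local coordinates near any nonzero point.

Assume (ii). For $b\in\cbb^n$, the operator
\begin{align*}
\nabla p(b)\cdot\tb=\lim_{t\to\infty}t^{1-d}\big(p(\tb+tb)-p(tb)I\big)
\end{align*}
is a norm limit of subnormal operators, and hence it is subnormal. By
(A) and one more passage to the limit, $\xi\cdot\tb$ is subnormal for
every $\xi\in\cbb^n$. Theorem~\ref{exist} therefore provides the
distributions $u_h$, $h\in\hh$.

We check the assumptions of Lemma~\ref{local} for $u_h$. Given
$\kappa>0$, choose $c\in(0,n/d)$ with $2(n-cd)\Le\kappa$, and set
$W=(1+|p|^2)^{-c}$. Note that $c<1$, because $d\Ge n$. By (B) and
homogeneity, there is a finite constant $C$ such that
\begin{align*}
\int_{2^j\Le|z|<2^{j+1}}W\D V
\Le\int_{2^j\Le|z|<2^{j+1}}|p|^{-2c}\D V=C\,2^{2(n-cd)j},
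\qquad j\in\zbb_+.
\end{align*}
Summation over $j$ gives condition (a). Next,
\begin{align*}
W_{t,a}(z)=\big(1+t^{2d}|p(z-a)|^2\big)^{-c}
\end{align*}
is a positive smooth function of $p(z-a)$, so condition (b) follows
from (ii) and Theorem~\ref{exist}. Thus every $u_h$ is a positive
measure, and $\tb$ is subnormal by Lemma~\ref{moment}.

The last assertion follows because $T_1T_2+aT_1+bT_2$ differs from
$(T_1+bI)(T_2+aI)$ by a multiple of $I$.
\end{proof}

\section{\label{Sec.6}Nonsubnormal tuples via signed measures}
\begin{proof}[Proof of Theorem~\ref{model}]
The flow $\{D_r\}_{r\in\rbb}$ is generated by the real vector field
$z\mapsto(w_1z_1,\ldots,w_nz_n)$ on $\cbb^n=\rbb^{2n}$. Its divergence
is $2\,w\cdot\one$, and its outer normal component on $\partial\bbb$
is $\sum_iw_i|z_i|^2$. The area of $\partial\bbb$ is $2n$ times the
volume of $\bbb$. By the divergence theorem, every
$H\in C^\infty(\cbb^n)$ satisfies
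\begin{align*}
\frac{\mathrm d}{\mathrm dr}\Big|_{r=0}\int_{\bbb}H\circ D_r\D v
=2n\int_{\partial\bbb}H\sum_{i=1}^nw_i|z_i|^2\D\sigma
-2(w\cdot\one)\int_{\bbb}H\D v.
\end{align*}
In view of \eqref{rho}, this can be written as
\begin{align}\label{deriv}
\int H\D\rho_{w,s}=\frac12\,\frac{\mathrm d}{\mathrm dr}\Big|_{r=0}
\Big(e^{2sr}\int_{\bbb}H\circ D_r\D v\Big).
\end{align}

(i) Taking $H=z^\alpha\bar z^\beta$ in \eqref{deriv}, we get
\begin{align*}
\int z^\alpha\bar z^\beta\D\rho_{w,s}
=\Big(s+\frac{w\cdot(\alpha+\beta)}{2}\Big)
\int_{\bbb}z^\alpha\bar z^\beta\D v.
\end{align*}
By \eqref{berg} and \eqref{norm}, the right-hand side is the inner
product of $z^\alpha$ and $z^\beta$ in $\hh_{w,s}$. Hence
$\is{z^\alpha f}{z^\beta f}=\int z^\alpha\bar z^\beta|f|^2\D\rho_{w,s}$
for all $f\in\cbb[z]$, as required.

(ii) Let $f\in\cbb[z]$, let $\psi\in C^\infty(\cbb^k)$ be nonnegative,
and set $H=|f|^2(\psi\circ P)$. By Lemma~\ref{dilate}, the derivative
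in \eqref{deriv} is nonnegative. Thus
\begin{align*}
\int(\psi\circ P)\,|f|^2\D\rho_{w,s}\Ge0.
\end{align*}
By (i) and Lemma~\ref{push} with $\dd=\cbb[z]$, the tuple
$P(\mb_{w,s})$ is subnormal.

(iii) By (i) and Lemma~\ref{moment}, $\mb_{w,s}$ is subnormal if and
only if $\rho_{w,s}\Ge0$. Since $\sigma$ and $v$ are mutually
singular, this happens if and only if $s\Ge w\cdot\one$.
\end{proof}

\begin{exa}
Let $w=\one$ and $s=n-1$. The map $z\mapsto|z|^2$ sends
$\rho_{w,s}=n\sigma-v$ to the measure $n\delta_1-nx^{n-1}\D x$ on
$[0,1]$, where $\delta_1$ is the unit mass at $1$. As in
\cite[Theorem~2.1]{CJJS26}, an atom at $1$ is accompanied by a
negative term on $[0,1)$. For $n=2$, write $\mb_{w,s}=(M_1,M_2)$. All
linear combinations of $M_1$ and $M_2$ are subnormal, and the
quadratic obstruction predicted by Theorem~\ref{form} is easy to
exhibit. Indeed, by \eqref{norm}, the operator $S=M_1M_2$ satisfies
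\begin{align*}
\|S1\|^4=\tfrac1{16}>\tfrac1{18}=\|1\|^2\,\|S^21\|^2,
\end{align*}
so it is not even hyponormal.
\end{exa}

\begin{proof}[Proof of Proposition~\ref{finite}]
We may assume that $\ff$ contains no constants. Then there is a point
at which no member of $\ff$ has vanishing gradient. Translations
preserve both degrees and subnormality, so we may assume that this
point is the origin.

We claim that there is $\theta\in(0,\frac12]$ such that
\begin{align}\label{quarter}
\int_{\theta\bbb}H\D v\Le\frac14\int_{\bbb}H\D v,
\qquad H=|f|^2(\psi\circ p),
\end{align}
whenever $f\in\cbb[z]$, $\psi\in C^\infty(\cbb)$ is nonnegative, and
either $\deg p<n$ or $p\in\ff$.

If $\deg p<n$, apply Lemma~\ref{dilate} to the function
$z\mapsto H(\theta z)$, with $w=\one$, $s=n-1$ and $e^{-r}=\theta$.
After a change of variables, it gives
$\int_{\theta\bbb}H\D v\Le\theta^2\int_{\bbb}H\D v$. So any
$\theta\Le\frac12$ will do for these $p$.

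If $p\in\ff$, then $\nabla p(0)\neq0$. Hence there is a biholomorphic
map $\chi$ of $\dbb^n$ onto an open subset of $\bbb$ such that
$\chi(0)=0$ and $p\circ\chi$ depends only on the first variable. The
function $|(f\circ\chi)\det\chi'|^2$ is subharmonic in each variable
separately. With the first variable fixed, its mean over
$(\frac12\dbb)^{n-1}$ is therefore at most its mean over $\dbb^{n-1}$.
Setting $U_p=\chi\big(\dbb\times(\frac12\dbb)^{n-1}\big)$ and changing
variables, we obtain
\begin{align*}
\int_{U_p}H\D v\Le4^{1-n}\int_{\chi(\dbb^n)}H\D v
\Le\frac14\int_{\bbb}H\D v.
\end{align*}
Each $U_p$ is a neighbourhood of $0$ that does not depend on $f$ or
$\psi$. The claim follows on choosing $\theta$ so that
$\theta\bbb\subseteq U_p$ for all $p\in\ff$.

Put $\rho=v-2v|_{\theta\bbb}$. By \eqref{quarter} with $\psi=1$,
\begin{align*}
\frac12\int|f|^2\D v\Le\int|f|^2\D\rho\Le\int|f|^2\D v,
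\qquad f\in\cbb[z].
\end{align*}
Hence $\int f\bar g\D\rho$ is an inner product on $L^2_a$ equivalent
to the usual one. Let $\tb$ be multiplication by the coordinates on
$L^2_a$ with this inner product. Its signed elementary distribution at
$f\in\cbb[z]$ is $|f|^2\rho$. By \eqref{quarter} and Lemma~\ref{push},
$p(\tb)$ is subnormal if $p\in\ff$ or $\deg p<n$. Since
$\rho(\theta\bbb)<0$, Lemma~\ref{moment} shows that $\tb$ is not
subnormal.
\end{proof}

\section{\label{Sec.7}Polynomial tests: the general case}
\begin{proof}[Proof of Theorem~\ref{newton}]
Set $\ff=\cbb[z]_{A_1}\times\cdots\times\cbb[z]_{A_k}$ and
$\varGamma=\overline{\conv}\,(A_1+\cdots+A_k)$.

(i)$\Rightarrow$(ii) Suppose that $\one\notin\varGamma$. Then there is
$y\in\rbb^n$ such that $\sup_{x\in\varGamma}y\cdot x<y\cdot\one$.
Define $w\in\rbb_+^n$ by $w_i=\max\{y_i,0\}$. If $\alpha\in A_j$, then
$w\cdot\alpha=y\cdot\alpha'$, where $\alpha'\in A_j$ is obtained from
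$\alpha$ by replacing $\alpha_i$ with $0$ whenever $y_i<0$. Hence
\begin{align*}
0\Le d:=\sum_{j=1}^k\sup_{\alpha\in A_j}w\cdot\alpha
\Le\sup_{x\in\varGamma}y\cdot x<y\cdot\one\Le w\cdot\one.
\end{align*}
Choose $s$ with $d<s<w\cdot\one$. By Theorem~\ref{model},
$P(\mb_{w,s})$ is subnormal for every $P\in\ff$, but $\mb_{w,s}$ is
not subnormal. So (i) fails.

(ii)$\Rightarrow$(i) Let $\tb$ be a commuting $n$-tuple on $\hh$ such
that $P(\tb)$ is subnormal for all $P\in\ff$. Since
$\one\in\varGamma$, no coordinate vanishes identically on
$A_1\cup\dots\cup A_k$. As these are lower sets, each $z_i$ belongs to
some $\cbb[z]_{A_j}$. Thus every linear form is the sum of the
components of some $P\in\ff$, and so $\xi\cdot\tb$ is subnormal for
every $\xi\in\cbb^n$. Theorem~\ref{exist} provides the distributions
$u_h$, $h\in\hh$. By Lemma~\ref{moment}, it is enough to verify the
assumptions of Lemma~\ref{local} for each $u_h$.

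Fix $\kappa>0$ and put $\theta=\kappa/(2n)$. The convex hull of a sum
of sets is the sum of their convex hulls. So, by (ii), there are
$\beta_j\in\conv A_j$ such that every coordinate of
$\beta_1+\cdots+\beta_k$ is at least $1-\theta$. Choose finite lower
sets $F_j\subseteq A_j$ with $\beta_j\in\conv F_j$, and define
\begin{align*}
Q_j(z)=\sum_{\alpha\in F_j}|z^\alpha|^2,\qquad
W(z)=\prod_{j=1}^k\frac{1}{1+Q_j(z)}.
\end{align*}

To check (a), fix $z$ and set $x_i=\max\{1,|z_i|^2\}$. If
$\alpha\in F_j$, then $x^\alpha=|z^{\alpha'}|^2$, where
$\alpha'\in F_j$ is obtained from $\alpha$ by replacing $\alpha_i$
with $0$ whenever $|z_i|<1$. Hence $x^\alpha\Le Q_j(z)$ for all
$\alpha\in F_j$. Since $\beta\mapsto x^\beta$ is convex on $\rbb^n$,
it follows that $x^{\beta_j}\Le Q_j(z)$. Therefore
$W(z)\Le\prod_{i=1}^nx_i^{\theta-1}$, and for $R\Ge1$,
\begin{align*}
\int_{|z|<R}W\D V
\Le\Big(\pi+\pi\,\frac{R^{2\theta}-1}{\theta}\Big)^n=O(R^\kappa).
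\end{align*}

To check (b), let $\gamma$ be the joint law of independent standard
complex Gaussian variables $c=(c_{j,\alpha})$, where $1\Le j\Le k$ and
$\alpha\in F_j$. Let $P_c$ be the polynomial map with components
$\sum_{\alpha\in F_j}c_{j,\alpha}z^\alpha$. For fixed $z$, the squared
moduli of these components are independent exponential variables with
means $Q_1(z),\ldots,Q_k(z)$. Thus
$W(z)=\int\exp(-|P_c(z)|^2)\D\gamma(c)$, and so
\begin{align}\label{gauss}
W_{t,a}(z)=\int\exp\big(-|P_c(t(z-a))|^2\big)\D\gamma(c),
\qquad t>0,\ a\in\cbb^n.
\end{align}
Since the $A_j$ are lower sets, the map $z\mapsto P_c(t(z-a))$ belongs
to $\ff$. By Theorem~\ref{exist}, $u_h$ takes a nonnegative value on
the integrand in \eqref{gauss} for each $c$. Every derivative of this
integrand in $z$ and $\bar z$ is continuous in $(c,z)$ and is bounded
by a polynomial in $|c|$, uniformly for $z$ in compact sets. As $u_h$
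has compact support and finite order, it can be applied under the
integral sign. This gives $u_h(W_{t,a})\Ge0$.
\end{proof}

Two special cases are worth recording. In the second, $1/\infty$ is
understood as~$0$.

\begin{cor}
The following statements hold\textup{:}
\begin{enumerate}
\item[(i)] for $d_1,\ldots,d_k\in\nbb$, the polynomial maps
$(p_1,\ldots,p_k)$ with $\deg p_j\Le d_j$ form a subnormality test if
and only if $d_1+\cdots+d_k\Ge n$,
\item[(ii)] for $d_1,\ldots,d_n\in\nbb\cup\{\infty\}$, the polynomials
$q_1(z_1)+\cdots+q_n(z_n)$ with $\deg q_i\Le d_i$ form a subnormality
test if and only if $\frac1{d_1}+\cdots+\frac1{d_n}\Le1$.
\end{enumerate}
\end{cor}

\begin{proof}
The closed convex hull in Theorem~\ref{newton} is
$\{x\in\rbb_+^n\colon x\cdot\one\Le d_1+\cdots+d_k\}$ in case (i) and
$\{x\in\rbb_+^n\colon\sum_ix_i/d_i\Le1\}$ in case (ii).
\end{proof}

By (ii), a commuting pair $(T_1,T_2)$ is subnormal if and only if
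$q(T_1)+cT_2$ is subnormal for all $c\in\cbb$ and all polynomials $q$
in one variable. This criterion fails under any bound on the degree
of $q$.

\end{document}
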